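# The edge reconnection model from arbitrary initial graphs and under arbitrary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röllin and Zhang proved that a dense multigraph evolving by addition, deletion and rewiring of edges converges to a multigraphon-valued process driven by reflected Brownian motion. They require an exact equilibrium initial law, constant and equal probabilities of addition and deletion, and a positive barrier for the edge density. We remove these restrictions. The main tool is an explicit approximation of all subgraph densities, valid for every initial graph and every adapted rule for choosing the type of move. It holds uniformly over polynomially many steps, with error $O(\sqrt{\log n/n})$. We show that this rate is optimal.

## 1. Introduction

### 1.1 The model

Fix $\theta>0$. For a multigraph $G$ on $[n]$, let $N_{ij}$ be the number of edges with ends $i,j$, so that $N_{ii}$ counts loops. Let $d_i$ be the degrees, $L=\sum_i d_i$, and $y=y(G)=L/n^2$. There are three moves, labelled by $\sigma$.

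* **Addition** ($\sigma=1$). Choose $i$ with probability $\frac{d_i+\theta}{L+n\theta}$, then $j$ with probability $\frac{d_j+\theta+1_{j=i}}{L+n\theta+1}$, and add the edge $ij$.
* **Deletion** ($\sigma=-1$). Delete a uniform edge.
* **Rewiring** ($\sigma=0$). Choose a uniform half-edge and, independently, a vertex $i$ with probability $\frac{d_i+\theta}{L+n\theta}$. Move the half-edge to $i$.

We regard a rewiring as the removal of a uniform edge together with the creation of a new edge.

A *pattern* $F$ consists of an integer $k$, a set $E$ of pairs $\alpha\beta$ with $1\le\alpha\le\beta\le k$, and integers $F_e\ge0$ for $e\in E$. Let $I$ be a uniform $k$-tuple of distinct vertices, and put
$$N_I=(N_{I_\alpha I_\beta})_{\alpha\beta\in E},\qquad t_F(G)=\mathbb P\big(N_I=(F_e)_{e\in E}\big).$$
When $E$ contains all pairs, these are the induced densities. Homomorphism densities, and subgraph densities of the underlying simple graph, are finite linear combinations of pattern densities, up to $O(1/n)$.

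Let $(\mathcal H,d_{\rm ms})$ be the Polish space of multigraphons of [RZ, §2]. Multigraphs with $n\to\infty$ vertices converge to $W\in\mathcal H$ if and only if all their induced densities converge to those of $W$ [RZ, Corollary 2.9].

Put $c_{\alpha\beta}=1$ for $\alpha\ne\beta$ and $c_{\alpha\alpha}=1/2$, and write $x(z)=(c_{\alpha\beta}z_\alpha z_\beta)_{\alpha\beta\in E}$. Let $\zeta_1,\zeta_2,\dots$ be independent Gamma variables with shape and rate $\theta$. Let $W_y$ be the multigraphon whose samples have, given $\zeta$, independent multiplicities $\mathrm{Poi}(yc_{\alpha\beta}\zeta_\alpha\zeta_\beta)$. The map $y\mapsto W_y$ is continuous on $[0,\infty)$.

### 1.2 Previous results

Ráth and Szakács [RS] identified $W_y$ as the limit of the preferential attachment multigraph, which is obtained by repeated additions to the empty graph.

Ráth [R, Theorems 1 and 2] treated pure rewiring, for convergent initial graphs whose multiplicities have a bounded exponential moment. He found the limits at fixed times on two scales. On the scale $n^2$ the multiplicities behave as M/M/∞ queues, and on the scale $n^3$ the degrees behave as Cox–Ingersoll–Ross (CIR) diffusions. We use both of these ideas.

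Röllin and Zhang [RZ, Theorem 3.5] choose addition and deletion with the same constant probability $p>0$, and reflect the edge density at a barrier $y_*>0$. The initial graph must have exactly the preferential attachment law, with density tending to $\rho$. They prove that $G_{\lfloor n^4s/p\rfloor}$ converges in Skorokhod space to $W_{Y(s)}$, where $Y$ is a reflected Brownian motion. No rate is stated. Their proof uses the fact that, given its number of edges, the graph has the preferential attachment law at every time. This fails for general initial laws and for graph-dependent move probabilities.

Graphon-valued diffusions for other models were obtained by Athreya, den Hollander and Röllin [AHR1, AHR2]. The second paper proves collapse onto a subspace for a co-evolving voter model. These results do not cover the present dynamics.

### 1.3 New results

Let $A,B:\mathcal H\to\mathbb R$ be bounded and continuous, with $\inf A>0$. For example, they may be functions of the triangle density. Consider the chain which, in state $G$, proposes an addition with probability $p_n^+(G)$, a deletion with probability $p_n^-(G)$, and a rewiring otherwise. Assume that, uniformly in $G$,
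$$p_n^+(G)+p_n^-(G)=A(G)+o(1),\qquad n^2\big(p_n^+(G)-p_n^-(G)\big)=B(G)+o(1).$$
Fix $y_*\ge0$. As in [RZ], a deletion proposed when $L\le y_*n^2+1$ is replaced by an addition. Rewiring the empty graph does nothing. Throughout, $\mathcal B$ denotes a standard Brownian motion.

**Theorem 1.** *Let the initial graphs be arbitrary, subject only to $y(G_0)\to\rho$ in probability, where $\rho>0$ and $\rho\ge y_*$. Let $Y$ be the diffusion*
$$dY=2B(W_Y)\,ds+2\sqrt{A(W_Y)}\,d\mathcal B,\qquad Y(0)=\rho,$$
*reflected at $y_*$. Then for every $s_0>0$,*
$$(G_{\lfloor n^4s\rfloor})_{s\ge s_0}\Longrightarrow (W_{Y(s)})_{s\ge s_0}\quad\text{in }D([s_0,\infty),\mathcal H).$$
*The convergence holds with $s_0=0$ if and only if $G_0\to W_\rho$ in probability.*

The theorem of [RZ] is the case $A=2p$, $B=0$, $y_*>0$, with the preferential attachment initial law. On their time scale we obtain $Y=y_*+|\rho-y_*+2\sqrt2\,\mathcal B|$. The arXiv version of [RZ] prints $2$ in place of $2\sqrt2$, but a step of $L$ has variance $8p$.

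The result behind Theorem 1 needs no Markov property. A *controlled process* is a sequence $(G_t,\sigma_t)$, adapted to a filtration $(\mathcal F_t)$, such that given $\mathcal F_t$ the graph $G_{t+1}$ is obtained from $G_t$ by the move $\sigma_t$. Thus an adversary who sees the whole past may choose the type of each move.

The process is *confined* to $[a,b]$ if $y_t:=y(G_t)\in[a,b]$ for all $t$. Since $y_{t+1}$ is known at time $t$, any controlled process can be confined by switching to rewiring just before it exits. Results for confined processes therefore apply to every controlled process before its exit time.

Define two clocks,
$$q_t=\prod_{r<t:\ \sigma_r\ne1}\Big(1-\frac2{L_r}\Big),\qquad \tau_t=\sum_{r<t}\frac n{L_r^2}.$$
The ratio $y_t/q_t$ is nondecreasing, so $y_t\ge q_ty_0$. With all binomial and Poisson variables independent, put
$$\Psi(N;v,\lambda)=\mathbb P\big(\mathrm{Bin}(N_e,v)+\mathrm{Poi}(\lambda_e)=F_e\text{ for all }e\in E\big).$$
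Given $G$ and $I$, let $Z_1,\dots,Z_k$ be independent CIR diffusions
$$dZ=\theta(1-Z)\,d\tau+\sqrt{2Z}\,d\mathcal B,\qquad Z_\alpha(0)=nd_{I_\alpha}/L.$$
Averaging over $I$ and $Z$, define
$$\Phi_F(G;q,\tau,y)=\mathbb E\,\Psi\big(N_I;\,q,\,(y-q\,y(G))\,x(Z(\tau))\big).$$
Write $\varepsilon_n=\sqrt{\log n/n}$.

**Theorem 2.** *Fix $0<a<b$, $K\ge1$ and a pattern $F$. There is $C=C(\theta,a,b,K,F)$ such that the following holds for all $n\ge C$. For every initial graph and every controlled process confined to $[a,b]$, with probability at least $1-n^{-K}$,*
$$\max_{t\le n^K}\big|t_F(G_t)-\Phi_F(G_0;q_t,\tau_t,y_t)\big|\le C\varepsilon_n. \tag{1}$$
*Moreover, deterministically,*
$$\big|\Phi_F(G_0;q_t,\tau_t,y_t)-t_F(W_{y_t})\big|\le C(e^{-\theta\tau_t}+1/n). \tag{2}$$

So, after many more than $n^3$ steps, the controller can affect the limiting multigraphon only through the edge density.

For $\sigma\equiv0$, (1) gives Ráth's two formulas: $\tau_t$ is negligible on the scale $n^2$, and $q_t$ is negligible on the scale $n^3$. They now hold uniformly in time, with a rate, and without moment assumptions.

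For an example outside the earlier theory, let all edges of $G_0$ be loops at one vertex. Then (1) says that $G_t$ follows $W_{y'}$ with $y'=(y_t-q_ty_0)(1-e^{-\theta\tau_t})^2$. This shows that the exponential term in (2) is needed.

**Theorem 3.** *Let $t_F(G)$ be the proportion of vertices without a loop. There is $c=c(\theta,a,b)>0$ such that, for any initial graphs and any deterministic sequences of move types confined to $[a,b]$,*
$$\mathbb P\Big(\max_{n^4/2\le t\le n^4}|t_F(G_t)-t_F(W_{y_t})|\ge c\,\varepsilon_n\Big)\to1 .$$

Hence the rate in (1) is optimal, including the logarithm. By conditioning on the move types, it is already optimal in the model of [RZ].

## 2. Preliminary estimates

In Sections 2–6 the process is confined to $[a,b]$, $n$ is large, and all times are at most $n^K$. Constants never depend on the initial graph or on the control. We write $\mathbb E_t=\mathbb E(\cdot\mid\mathcal F_t)$, $\Delta$ for a one-step increment, $\operatorname{av}$ for an average, and $|\cdot|$ for the $\ell^1$ norm.

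An estimate holds *with overwhelming probability* (w.o.p.) if, for each fixed $D$, its constants can be chosen so that it fails with probability at most $n^{-D}$. Polynomially many uniform estimates of this kind hold simultaneously w.o.p.

We use Freedman's inequality [F]. If a martingale starts at $0$, has increments bounded by $\kappa$, and has predictable quadratic variation $V_t$, then
$$\mathbb P(\exists t:\ |M_t|\ge u,\ V_t\le V)\le2\exp\big(-u^2/(2V+2\kappa u)\big).$$

In any time interval, additions outnumber deletions by at most $bn^2/2$. So at least $(t-s)/2-bn^2/4$ of the moves in $[s,t)$ remove an edge. Consequently
$$q_t/q_s\le2e^{-(t-s)/(bn^2)}. \tag{3}$$
Set $H=\lceil3bn^2\log n\rceil$. Then $q_{s+H}/q_s\le2n^{-3}$.

We work with the shifted degrees
$$z_i=\frac{n(d_i+\theta/2)}{L+n\theta/2}.$$
They satisfy $\operatorname{av}_iz_i=1$ and $c/n\le z_i\le n$. The shift by $\theta/2$ gives all three moves the same leading drift, which is what permits arbitrary feedback.

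**Lemma 4.** *Let $h=n/L_t^2\asymp n^{-3}$. For each of the three moves, $\sum_i|\Delta z_i|\le C/n$ and*
$$\mathbb E_t\Delta z_i=h\Big[\theta(1-z_i)+O\Big(\frac{1+z_i}n\Big)\Big],\qquad 
\mathbb E_t(\Delta z_i)^2=h\Big[2z_i+O\Big(\frac{(1+z_i)^2+N_{ii}}n\Big)\Big].$$
*Also $\mathbb E_t(\Delta z_i)^2\le Chz_i$. The probability of creating an edge $ij$ is*
$$\gamma_{ij}=1_{\sigma\ne-1}\frac2{n^2}\Big[c_{ij}z_iz_j+O\Big(\frac{(1+z_i)(1+z_j)}n\Big)\Big]. \tag{4}$$

*Proof.* We have the identities
$$\pi_i^+:=\frac{d_i+\theta}{L+n\theta}=\frac{z_i}n+\frac{\theta(1-z_i)}{2(L+n\theta)},\qquad 
\pi_i^-:=\frac{d_i}L=\frac{z_i}n-\frac{\theta(1-z_i)}{2L}. \tag{5}$$
With $\xi_i=\Delta d_i$,
$$\Delta z_i=\frac{n\xi_i-2\sigma z_i}{L+n\theta/2+2\sigma},\qquad \sum_i|\xi_i|\le2,\qquad 
\mathbb E_t\xi_i=(1+\sigma)\pi_i^+-(1-\sigma)\pi_i^- .$$
These give the increment bound and the drift.

For addition, deletion and rewiring respectively, $\mathbb E_t\xi_i^2$ equals
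$$2\pi_i^++2\gamma_{ii},\qquad 2\pi_i^-+4N_{ii}/L,\qquad \pi_i^++\pi_i^--2\pi_i^+\pi_i^- .$$
For rewiring, $\gamma_{ij}=c_{ij}(\pi_i^-\pi_j^++\pi_j^-\pi_i^+)$. For addition, $\gamma_{ij}$ is given by the definition of the move. Substituting (5) gives (4) and the second moment expansion. Finally, $\mathbb P(\xi_i\neq0\mid\mathcal F_t)\le Cz_i/n$ and $z_i\le n$ give $\mathbb E_t(\Delta z_i)^2\le Chz_i$. ∎

**Lemma 5.** *W.o.p., the following hold for all $i$ and all $s\le t\le s+H$.*

(a) $\operatorname{av}_j|z_j(t)-z_j(s)|\le C\sqrt{(t-s)/n^3}$.

(b) $|z_i(t)-z_i(s)|\le(1+z_i(s))/2$.

(c) *If $t\ge H$, then* $N_{ii}(t)\le C(1+z_i(t))^2\log n$.

*Proof.* (a) Fix signs $\chi\in\{\pm1\}^n$. The process $\operatorname{av}_j\chi_jz_j$ has increments $O(n^{-2})$ and drift $O(n^{-3})$ per step. By Azuma's inequality, its martingale part moves by more than $C_1\sqrt{(t-s)/n^3}$ over $[s,t]$ with probability at most $2e^{-cC_1^2n}$. Choose $C_1$ large and sum over the $2^n$ sign vectors. The total drift is $O((t-s)/n^3)$, which is smaller.

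(b) Put $u=1+z_i(s)$ and stop when the inequality first fails. Until then the total drift and the predictable variation are $O(u\log n/n)$, and the increments are $O(1/n)$. Freedman's inequality bounds the failure probability by $2e^{-cn/\log n}$.

(c) Take $s=t-H$. A removal spares $j$ specified edges with probability $1-2j/L\le(1-2/L)^j$. Hence the indicator that all $j$ survive from $s$ to $r$, multiplied by $(q_s/q_r)^j$, is a supermartingale. They therefore survive until $t$ with probability at most $(2n^{-3})^j$. The probability that at least $j$ edges of $G_s$ survive is thus at most $(b/n)^j$, so w.o.p. only $O(1)$ survive.

Before the stopping time in (b), each step creates a loop at $i$ with probability at most $Cu^2/n^2$. By a Chernoff bound, w.o.p. at most $Cu^2\log n$ such loops are created. Finally, $u\le2(1+z_i(t))$ by (b). ∎

## 3. The degrees

Let $P_r$ be the CIR semigroup, with generator $\mathcal Lf=zf''+\theta(1-z)f'$. We use the classical transition law (see [R, §2.3]). Started at $z$,
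$$Z(r)\overset d=\eta\,\Gamma_{\theta+J},\qquad \eta=\frac{1-e^{-\theta r}}\theta,\qquad J\sim\mathrm{Poi}(ze^{-\theta r}/\eta),$$
where $\Gamma_u$ is a Gamma variable of shape $u$ and rate $1$. The law of $\zeta_1$ is stationary, and
$$\mathbb EZ(r)=1+(z-1)e^{-\theta r},\qquad \operatorname{Var}Z(r)\le\theta r^2+2zr. \tag{6}$$
The transition law is stochastically increasing in $z$. So copies started at $z$ and $z'$ can be coupled with
$$\mathbb E|Z(r)-Z'(r)|=e^{-\theta r}|z-z'|. \tag{7}$$

For $S\ge1$, let $\mathcal C_S$ be the set of smooth functions on $[0,\infty)$, with all derivatives bounded, such that $|f^{(j)}(z)|\le\min(S,1/z)^j$ for $0\le j\le4$. We claim that $f_r:=P_rf$ then satisfies
$$|f_r^{(j)}(z)|\le C\min(Se^{-\theta r},1/z)^j,\qquad 1\le j\le4. \tag{8}$$

Integration by parts gives $\mathbb Ef(\eta\Gamma_{u+1})-\mathbb Ef(\eta\Gamma_u)=\eta\,\mathbb Ef'(\eta\Gamma_{u+1})$. Differentiating in the Poisson parameter therefore yields
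$$f_r^{(j)}(z)=e^{-j\theta r}\,\mathbb Ef^{(j)}(\eta\Gamma_{\theta+J+j}).$$
This gives the bound $(Se^{-\theta r})^j$. The bound $Cz^{-j}$ follows from
$$\mathbb E\,\Gamma_{\theta+J+j}^{-j}\le C\,\mathbb E\frac1{(J+1)\cdots(J+j)}\le C(\mathbb EJ)^{-j}.$$

Let $\mu_t=\operatorname{av}_i\delta_{z_i(t)}$ and $\nu_t=\mu_0P_{\tau_t}$. Both measures have mean $1$.

**Proposition 6.** *For each $f\in\mathcal C_S$, w.o.p. $\max_{t\le n^K}|\mu_t(f)-\nu_t(f)|\le CS\varepsilon_n$. The constants do not depend on $f$ or $S$.*

*Proof.* We may assume $S\le1/\varepsilon_n$, since otherwise the bound is trivial. Fix $T\ge0$, and consider $X_t=\mu_t(f_{T-\tau_t})$ for as long as $\tau_t\le T$. This stopping rule is predictable, because $\tau_{t+1}$ is $\mathcal F_t$-measurable.

For one step, put $r=T-\tau_{t+1}$ and $m=m_t=Se^{-\theta r}$. By (8),
$$|f_r'|\le Cm,\qquad (1+z)^2|f_r''|\le CSm(1+z),\qquad (z+1/n)|f_r'''|\le CSm.$$
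For $r'\ge r$ it also gives
$$|\mathcal Lf_{r'}|\le Cm(1+z),\qquad |\mathcal L^2f_{r'}|\le CS^3m(1+z)^2 .$$
Now
$$\Delta X_t=\operatorname{av}_i[f_r(z_i+\Delta z_i)-f_r(z_i)]-\operatorname{av}_i[f_{r+h}(z_i)-f_r(z_i)].$$
In particular $|\Delta X_t|\le Cm/n^2$.

Since $\operatorname{av}_i(1+z_i)^2\le Cn$ and $S^2\le n$, the second average equals $h\mu_t(\mathcal Lf_r)+O(hSm/n)$. Expand the first average to second order using Lemma 4. The remainder has conditional expectation $O(hSm/n)$, because $|\Delta z_i|\le C/n$ and $\mathbb E_t|\Delta z_i|^3\le Chz_i/n$. The generator terms cancel, leaving
$$|\mathbb E_t\Delta X_t|\le \frac{Ch}n\Big(Sm+\operatorname{av}_iN_{ii}|f_r''(z_i)|\Big).$$

For $t\ge H$, Lemma 5(c) bounds this by $ChSm\log n/n$. For $t<H$ it is at most $ChS^2$, since $\operatorname{av}_iN_{ii}\le bn$. Comparison with an integral gives $\sum_th_tm_t\le CS$, and $\sum_{t<H}h_t\le C\varepsilon_n^2$. So w.o.p. the total drift is at most $CS^2\varepsilon_n^2\le CS\varepsilon_n$.

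The predictable variation is at most $C\sum_tm_t^2/n^4\le CS^2/n$. By Freedman's inequality, w.o.p. $|X_t-X_0|\le CS\varepsilon_n$ for all $t\le n^K$ with $\tau_t\le T$.

Take a union bound over $T\in n^{-4}\mathbb Z\cap[0,n^K]$. For a given $t$, choose $T\in[\tau_t,\tau_t+n^{-4}]$. Replacing $T$ by $\tau_t$ changes $X_t$ and $X_0$ by $O(Sn^{-4})$, and turns them into $\mu_t(f)$ and $\nu_t(f)$. ∎

## 4. The multiplicities

Let $1_e$ denote a unit vector. Directly from the definition of $\Psi$,
$$\Psi(N+1_e)-\Psi(N)=v\,\partial_{\lambda_e}\Psi(N),\qquad 
\partial_v\Psi(N)=\sum_eN_e\,\partial_{\lambda_e}\Psi(N-1_e). \tag{9}$$
Put $\mathcal D=\exp(-(v|N|+|\lambda|)/2)$, and let $V_e=\mathrm{Bin}(N_e,v)+\mathrm{Poi}(\lambda_e)$. Each $\lambda$-derivative of $\Psi$ is a finite signed sum of probabilities $\mathbb P(V=m)$ with $m_e\le F_e$ for all $e$. Each such probability is at most $C\,\mathbb E2^{-|V|}\le C\mathcal D$. With (9), this gives
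$$|\partial_v^j\partial_\lambda^l\Psi|\le C|N|^j\mathcal D\qquad(j+l\le2). \tag{10}$$

For $0\le w\le b$, the quantity $wz_\alpha e^{-wz_\alpha^2/4}$ is bounded. Hence $|\partial_{z_\alpha}\Psi(N;v,wx(z))|\le C(1+\sum_{\beta\ne\alpha}z_\beta)$, and
$$|\Psi(N;v,wx(z))-\Psi(N;v,wx(z'))|\le C\sum_\alpha|z_\alpha-z'_\alpha|\Big(1+\sum_{\beta\ne\alpha}(z_\beta+z_\beta')\Big). \tag{11}$$
The law of $I$ has bounded density with respect to sampling with replacement. So when we average a nonnegative bound such as (11) over $I$, we may treat different coordinates as independent, at the cost of a constant.

**Proposition 7.** *W.o.p., for all $s\le t\le s+H$, with $q=q_t/q_s$,*
$$t_F(G_t)=\operatorname{av}_I\Psi\big(N_I(s);\,q,\,(y_t-qy_s)\,x(z_I(s))\big)+O(\varepsilon_n).$$

*Proof.* The values $q$ and $y_t$ are not known at time $s$. We first fix guesses for them, and take a union bound over the guesses at the end.

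**Step 1: the interpolation.** Fix $s$, $Q\in(0,1]$ and $\bar y\in[a,b]$. For $r\ge s$ put
$$v_r=Qq_s/q_r,\qquad w_r=\bar y-v_ry_r .$$
Checking the three moves gives
$$v_{r+1}-v_r=1_{\sigma_r\ne1}\frac{2v_{r+1}}{L_r},\qquad 
\delta_r:=w_r-w_{r+1}=1_{\sigma_r\ne-1}\frac{2v_{r+1}}{n^2}. \tag{12}$$
Call $r\in[s,s+H]$ *admissible* if $v_r\le1$ and $w_r\ge0$. The admissible times form an initial interval, and admissibility of $r+1$ is known at time $r$. All sums below run over steps between admissible times.

By (3) and comparison with integrals, for every $u\ge0$,
$$\sum_rv_r\le Cn^2,\qquad\sum_r\delta_r\le b,\qquad\sum_r\delta_rw_r^{-1/2}\le2\sqrt b,\qquad\sum_r\delta_ru\,e^{-w_ru/2}\le2. \tag{13}$$
Terms with $\delta_r=0$ are omitted.

For a tuple $I$, put $x=x(z_I(s))$ and $U=1+\sum_\alpha z_{I_\alpha}(s)$. Then $\operatorname{av}_IU=k+1$, $U\le n+1$ and $|x|\le CnU$. Define
$$R_I(r)=\Psi(N_I(r);v_r,w_rx),\qquad R(r)=\operatorname{av}_IR_I(r).$$
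Let $\mathcal D_r$ be the corresponding value of $\mathcal D$. During one step $v|N|+w|x|$ changes by $O(1)$. So $\mathcal D$ is comparable to $\mathcal D_r$ at all intermediate arguments. The bounds in Steps 2 and 3 hold on the event of Lemma 5.

**Step 2: the drift.** Use primes for time $r+1$, and write $\Psi'(\cdot)=\Psi(\cdot\,;v',w'x)$. Then
$$\Delta R_I=[\Psi'(N')-\Psi'(N)]+[\Psi'(N)-\Psi(N;v,wx)]. \tag{14}$$
By Taylor expansion at $(v',w')$ and (10), the second bracket is
$$(v'-v)\,\partial_v\Psi'(N)-\delta_r\sum_ex_e\,\partial_{\lambda_e}\Psi'(N),$$
up to an error
$$C\mathcal D_r\big(v|N|/n^2+\delta_r|x|\big)^2\le Cn^{-4}+C\delta_r|x|\mathcal D_r\,U/n .$$
By (9), the conditional expectation of the first bracket is
$$-1_{\sigma_r\ne1}\frac{2v'}{L_r}\,\partial_v\Psi'(N)+v'\sum_e\gamma_e\,\partial_{\lambda_e}\Psi'(N)+O(U/n^3),$$
where $\gamma_{\alpha\beta}$ stands for $\gamma_{I_\alpha I_\beta}$. The error term accounts for rewirings that both remove and create an edge counted in $N$. Such a rewiring has probability at most $C|N|U/n^3$. Its effect differs from the sum of the two separate effects by $O(v\mathcal D_r)$, and $v|N|\mathcal D_r\le C$.

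The $\partial_v$ terms cancel exactly, by (12). By (4), (12) and Lemma 5(b),
$$v'\gamma_e=\delta_r\big[x_e(z_I(r))+O((U+|x|)/n)\big].$$
Therefore
$$|\mathbb E_r\Delta R_I|\le C\delta_r\mathcal D_r\,|x(z_I(r))-x|+C\frac Un\,\delta_r(1+|x|)\mathcal D_r+C\frac U{n^3}. \tag{15}$$

Let $D_i=|z_i(r)-z_i(s)|$. By Lemma 5(b), the coordinate $\alpha\beta$ of $x(z_I(r))-x$ is at most
$$C\big[D_{I_\alpha}(1+z_{I_\beta}(s))+D_{I_\beta}(1+z_{I_\alpha}(s))\big]$$
in absolute value. For $\alpha\ne\beta$ this has average at most $C\operatorname{av}_iD_i$. For a loop $\alpha\alpha\in E$ we use instead $(1+z_{I_\alpha}(s))\mathcal D_r\le Cw_r^{-1/2}$. So the first term of (15) has average at most $C\delta_rw_r^{-1/2}\operatorname{av}_iD_i$. Lemma 5(a) and (13) now give, for admissible $t$,
$$\sum_{r=s}^{t-1}|\mathbb E_r\Delta R|\le C\Big(\sqrt{(t-s)/n^3}+1/n\Big). \tag{16}$$

**Step 3: the martingale.** Let $J_r$ be the average over $I$ of the first bracket in (14). The second bracket is $\mathcal F_r$-measurable, so the martingale increments of $R$ are $J_r-\mathbb E_rJ_r$.

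A change in a non-loop multiplicity affects a proportion $O(n^{-2})$ of the tuples. A change in $N_{ii}$ affects a proportion $O(1/n)$, each by at most
$$Cv_r\exp\big(-v_rN_{ii}/2-w_rz_i(s)^2/4\big).$$
Such a change has probability at most $Cn^{-2}[N_{ii}+1_{\sigma_r\ne-1}(1+z_i(s))^2]$. Hence $|J_r|\le C/n$ and
$$\mathbb E_rJ_r^2\le \frac C{n^4}+\frac C{n^2}\sum_i\Big[\frac{v_r}{n^2}+\delta_r(1+z_i(s)^2)e^{-w_rz_i(s)^2/2}\Big].$$
By (13),
$$\sum_r\mathbb E_rJ_r^2\le C/n. \tag{17}$$
Freedman's inequality and (16) show that w.o.p. $|R(t)-R(s)|\le C\varepsilon_n$ for all admissible $t$.

**Step 4: the guesses.** Take a union bound over $s$, over $\bar y\in n^{-2}\mathbb Z\cap[a,b]$, and over $Q=(1-n^{-4})^j$ with $0\le j\le n^5$.

Given $t\le s+H$, we have $q_t/q_s\ge n^{-C}$. So we can choose $\bar y=y_t$ and $Q$ such that $1-n^{-4}\le v_t\le1$. Then $w_t=y_t(1-v_t)\in[0,bn^{-4}]$, and $t$ is admissible. By (10) and $|N|+|x|\le Cn^2$, replacing $(v_t,w_t)$ by $(1,0)$ and $Q$ by $q_t/q_s$ costs $O(n^{-2})$. This turns $R(t)$ and $R(s)$ into the two sides of the claim. ∎

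## 5. Proof of Theorem 2

By (5), $\operatorname{av}_i|z_i-nd_i/L|\le C/n$.

**Times $t\le H$.** Here $\tau_t\le C\varepsilon_n^2$, so (2) is trivial. By (6), $\mathbb E|Z_\alpha(\tau_t)-z_{I_\alpha}(0)|\le C\varepsilon_n$. Proposition 7 with $s=0$, together with (11), gives (1).

**Times $t>H$.** Let $g_y(z)=\Psi(0;0,yx(z))$. Apply Proposition 7 with $s=t-H$. Since $q_t/q_s\le2n^{-3}$, (10) shows that replacing this ratio by $0$ costs $O(1/n)$. Next replace $z(s)$ by $z(t)$, using (11) and Lemma 5(a). Passing to sampling with replacement costs a further $O(1/n)$. We obtain, w.o.p.,
$$t_F(G_t)=\mu_t^{\otimes k}(g_{y_t})+O(\varepsilon_n). \tag{18}$$
Similarly, using $q_t\le2n^{-3}$, (7), (10) and (11),
$$\Phi_F(G_0;q_t,\tau_t,y_t)=\nu_t^{\otimes k}(g_{y_t})+O(1/n). \tag{19}$$
By (7), $\nu_t$ can be coupled with the law of $\zeta_1$ at mean distance at most $2e^{-\theta\tau_t}$. With (11) and (19), this proves (2).

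It remains to compare (18) and (19). Fix $y$ and all coordinates except $z_\alpha$, and let $S=1+\sum_{\beta\ne\alpha}z_\beta$. As a function of $z_\alpha$, $g_y$ is a constant in $[0,1]$ times a product of at most $k$ factors $\psi(uz_\alpha)$. Here $0\le u\le CS$, and $\psi(\xi)$ is a fixed polynomial times $e^{-\xi}$ or $e^{-\xi^2/2}$. By Leibniz's rule, this function lies in $C\cdot\mathcal C_S$. Proposition 6 gives
$$\Big|\int g_y(z)\,(\mu_t-\nu_t)(dz_\alpha)\Big|\le C\varepsilon_n\Big(1+\sum_{\beta\ne\alpha}z_\beta\Big). \tag{20}$$

W.o.p. this holds simultaneously on a grid of mesh $n^{-2}$ in the parameters $y\in[a,b]$ and $z_\beta\in[0,n]$. By (10) and (11), the left side is $Cn$-Lipschitz in these parameters. If some $z_\beta>n$, then (20) is trivial. So (20) holds w.o.p. for all parameters.

Now replace $\mu_t$ by $\nu_t$ one coordinate at a time. Both measures have mean $1$, so (20) gives
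$$|\mu_t^{\otimes k}(g_{y_t})-\nu_t^{\otimes k}(g_{y_t})|\le C\varepsilon_n.$$
This proves (1). ∎

## 6. Proof of Theorem 3

Condition on $G_0$. Let $\Omega_n$ be the event that Lemma 5 holds up to time $n^4$, and that at every time in $[n^4/2,n^4]$ at least $c_0n$ vertices have exactly one loop. By Theorem 2, $\mathbb P(\Omega_n)\to1$ for a suitable $c_0>0$.

Take $n$ consecutive blocks $[s,t]$ of length $\lceil bn^2\rceil$ inside $[n^4/2,n^4]$. In each block, use the process $R$ of Section 4 with the deterministic values $Q=q_t/q_s$ and $\bar y=y_t$. Then $R(t)=t_F(G_t)$, and $v_r\ge c$ throughout the block.

Let $M$ be the martingale part of $R(t)-R(s)$, and $V$ its predictable variation. On $\Omega_n$, (16) and (17) give
$$t_F(G_t)=R(s)+M+O(n^{-1/2}),\qquad V\le C_2/n. \tag{21}$$

We claim that also $V\ge c/n$ on $\Omega_n$. For this pattern,
$$R(r)=\operatorname{av}_i(1-v_r)^{N_{ii}(r)}e^{-w_rz_i(s)^2/2}.$$
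At each time in the block, at least $c_0n/2$ vertices have exactly one loop and satisfy $z_i(s)\le2/c_0$. At a step with $\sigma_r\ne1$, the probability that one of these loops is removed and no loop is created is at least $c/n$. On that event $J_r\ge c/n$.

On the other hand, only loop removals contribute positively to $J_r$. Since $Nv(1-v)^{N-1}\le1$, we have $\mathbb E_rJ_r\le2/L_r$. So the conditional variance of $J_r$ is at least $c/n^3$. The block contains at least $bn^2/4$ such steps, which proves the claim.

Stop the martingale just before its predictable variation would exceed $C_2/n$. This changes nothing on $\Omega_n$. Let $\chi\in\{\pm1\}$ be the sign of $R(s)-t_F(W_{y_t})$, which is $\mathcal F_s$-measurable. Put
$$\lambda=\eta\sqrt{n\log n},\qquad \Xi=\exp(\lambda\chi M-\lambda^2V/4).$$
The increments of $\lambda M$ are uniformly $o(1)$. Expanding the exponential at each step gives
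$$\mathbb E_s\Xi\ge1,\qquad \mathbb E_s\Xi^2\le e^{4C_2\lambda^2/n}=n^{4C_2\eta^2}.$$
Choose $\eta>0$ with $4C_2\eta^2=1/2$. By the Paley–Zygmund inequality, $\mathbb P(\Xi\ge1/2\mid\mathcal F_s)\ge n^{-1/2}/4$.

Hence, with probability tending to $1$, some block has $\Xi\ge1/2$. On $\Omega_n$, that block satisfies
$$\chi M\ge\lambda V/4-(\log2)/\lambda\ge c\,\varepsilon_n .$$
The theorem follows from (21) and the choice of $\chi$. ∎

## 7. Proof of Theorem 1

Suppose that $y_n$ is bounded and that $t_F(G_n)-t_F(W_{y_n})\to0$ for every $F$. Passing to subsequences on which $y_n$ converges shows that $d_{\rm ms}(G_n,W_{y_n})\to0$. So, for bounded $y$ and large $n$, any prescribed closeness to $W_y$ in $d_{\rm ms}$ follows from sufficient closeness of finitely many densities. We use this without further comment.

We need two more facts. One concerns times near $0$, and the other concerns densities near $0$.

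**Proposition 8.** *For processes confined to $[a,b]$, suppose that $d_{\rm ms}(G_0,W_{y_0})\to0$ in probability. Then $\max_{t\le n^K}d_{\rm ms}(G_t,W_{y_t})\to0$ in probability.*

*Proof.* By conditioning and passing to subsequences, we may assume that $G_0$ is deterministic, $y_0\to\rho$ and $G_0\to W_\rho$. Let $N^*$ be an infinite sample from $W_\rho$, with weights $\zeta_\alpha$. We first show that
$$\big(N_I(0),(d_{I_\alpha}(0)/n)_{\alpha\le k}\big)\Longrightarrow\big((N^*_e)_{e\in E},(\rho\zeta_\alpha)_{\alpha\le k}\big). \tag{22}$$

Sample $M$ further vertices, and estimate $d_{I_\alpha}/n$ by $M^{-1}\sum_{j\le M}\min(N_{I_\alpha I_{k+j}},R)$. Truncating multiplicities and discarding loops can only lower degrees. So the mean absolute error is at most
$$y_0-\mathbb E\min(N_{I_1I_2},R)+R/\sqrt M+o(1),$$
which tends to $\rho-\mathbb E\min(N^*_{12},R)+R/\sqrt M$. This limit also bounds the error of the corresponding estimate of $\rho\zeta_\alpha$ from $N^*$. Since $\mathbb EN^*_{12}=\rho$, it tends to $0$ as $M\to\infty$ and then $R\to\infty$. For fixed $M$ and $R$, the estimates converge in law jointly with $N_I$. This proves (22).

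By (1), it suffices to show that $\Phi_F(G_0;q,\tau,y)-t_F(W_y)\to0$ along every sequence of possible values of $(q_t,\tau_t,y_t)$. We may assume that these converge in $[0,1]\times[0,\infty]\times[a,b]$. If $\tau\to\infty$, use (2).

Otherwise, (22) and the continuity of the CIR transition law let us pass to the limit in the definition of $\Phi_F$. By (3), the limiting parameters satisfy $q=0$ or $\tau=0$.

* If $q=0$, the limit is $t_F(W_y)$, by stationarity of the Gamma law.
* If $\tau=0$, we thin $\mathrm{Poi}(\rho x_e(\zeta))$ with retention probability $q$ and add an independent $\mathrm{Poi}((y-q\rho)x_e(\zeta))$. The result is $\mathrm{Poi}(yx_e(\zeta))$, so the limit is again $t_F(W_y)$. ∎

From now on we consider the chain of Theorem 1 with its natural filtration. Let $\tilde\sigma_r$ be the proposed move, and put $U_t=2n^{-2}\sum_{r<t}\tilde\sigma_r$. We include past proposals in the filtration.

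**Lemma 9.** *Let $y_*=0$. W.o.p., for all $t\in[n^3,n^5]$ with $L_t\le n^2$, at most $C\sqrt{L_t}+\sqrt n$ vertices of $G_t$ carry a loop.*

*Proof.* The claim is trivial if $L_t\le\sqrt n$. Fix $t$ and a possible value $\ell\in[\sqrt n,n^2]$ of $L_t$. Put $s=t-\lceil C_3\ell\log n\rceil$, with $C_3$ large.

By Azuma's inequality, $n^2U$ oscillates by $o(\ell)$ on $[s,t]$, w.o.p. Away from the barrier, $L$ and $n^2U$ have the same increments. So, w.o.p., $L_t=\ell$ forces $L_r\in[\ell/2,2\ell]$ for all $r\in[s,t]$. From time $s$ on, stop the chain if $L$ is outside this interval.

Call $i$ *light* if $d_i(s)\le\sqrt\ell$. At most $2\sqrt\ell$ vertices are not light. For a light vertex, $d_i/L$ starts at most at $2\ell^{-1/2}$. Until it exceeds $3\ell^{-1/2}$, its increments are $O(1/\ell)$ and their conditional variances are $O(\ell^{-5/2})$. Its drift under the move $\sigma$ is
$$\frac{(1+\sigma)(\pi_i^+-\pi_i^-)}{L+2\sigma}\le\frac C{\ell^2}.$$
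By Freedman's inequality, it exceeds $3\ell^{-1/2}$ by time $t$ with probability at most $2e^{-c\sqrt\ell/\log n}$. Stop the chain also if this happens for some light vertex.

Let $X_r$ be the number of loops at light vertices. It changes by at most one per step. Before stopping, it increases with probability at most $C\ell^{-1/2}$. It decreases with probability at least $cX_r/\ell$, because $p_n^-$ is bounded below. Hence, for $0\le u\le1$,
$$\mathbb E_r\,e^{uX_{r+1}}\le\exp\big(u(1-c/\ell)X_r+Cu\ell^{-1/2}\big).$$
Iterate backwards from $u=1$, and use $X_s\le\ell$. For $C_3$ large, this gives
$$\mathbb E[e^{X_t};\text{ not stopped}]\le e^{C\sqrt\ell}.$$
Markov's inequality and a union bound over $t$ and $\ell$ finish the proof. ∎

*Proof of Theorem 1.* Put $\kappa_n(s)=G_{\lfloor n^4s\rfloor}$ and $Y_n(s)=y_{\lfloor n^4s\rfloor}$, and fix a horizon $T$.

**Tightness of $Y_n$.** Uniformly for $s\le T$,
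$$U_{\lfloor n^4s\rfloor}=M_n(s)+\int_0^s2B(\kappa_n(u))\,du+o(1),\qquad 
\langle M_n\rangle(s)=\int_0^s4A(\kappa_n(u))\,du+o(1). \tag{23}$$
Here $M_n$ is a martingale with jumps $O(n^{-2})$. Since $A$ and $B$ are bounded, these processes are tight with continuous limit points.

The process $y_t-y_0-U_t$ is nondecreasing, and it increases only when $y_t\le y_*+n^{-2}$. Also $y_t\ge\min(y_0,y_*-n^{-2})$ for all $t$. Use this last inequality for a lower bound, and the last time of increase for an upper bound. We get, uniformly in $t$ and in probability,
$$y_t=y_0+U_t+\max_{r\le t}(y_*-y_0-U_r)^++o(1). \tag{24}$$
So $Y_n$ is also tight with continuous limit points.

**Collapse onto the curve $(W_y)$.** Let $m=\lceil n^{7/2}\rceil$. We claim that
$$\max_{m\le t\le Tn^4}d_{\rm ms}(G_t,W_{y_t})\to0\quad\text{in probability.} \tag{25}$$
Fix a small $\delta>0$. By the tightness just proved, the following hold with probability arbitrarily close to $1$ when $b$ and $n$ are large: $y_t\le b$ up to time $Tn^4$, and $y$ oscillates by less than $\delta$ on each interval of $m$ steps in that range.

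If $y_t\ge2\delta$, then $y$ stays in $[\delta,b]$ during $[t-m,t]$. Apply Theorem 2 with $K=6$ to the process restarted at $t-m$, and take a union bound over $t$. The clock $\tau$ advances by at least $\sqrt n/b^2$ in $m$ steps. So $t_F(G_t)-t_F(W_{y_t})\to0$ uniformly over these $t$.

If $y_*>0$ and $\delta$ is small, there are no other times. If $y_*=0$ and $y_t<2\delta$, Lemma 9 shows that a sample of $k$ vertices of $G_t$ spans an edge or a loop with probability at most $C\sqrt\delta+o(1)$. The same is true of $W_{y_t}$. Hence $|t_F(G_t)-t_F(W_{y_t})|\le C\sqrt\delta+o(1)$. Letting $\delta\to0$ proves (25).

**Identification of the limit.** The set $\{W_y:y\le b\}$ is compact, $A$ and $B$ are continuous, and $m=o(n^4)$. By (25), we may therefore replace $\kappa_n$ by $W_{Y_n}$ in both integrals in (23).

The fourth moments of $M_n(s)$ are bounded, by Azuma's inequality. So the martingale properties of $M_n$ and $M_n^2-\langle M_n\rangle$ pass to any limit point $(Y,M)$. Thus $M$ is a continuous martingale with bracket $\int4A(W_Y)\,ds$. By (24), $Y$ is the Skorokhod reflection at $y_*$ of $\rho+\int2B(W_Y)\,ds+M$.

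So $Y$ solves the stated reflected equation. Its coefficients are bounded and continuous, and its diffusion coefficient is bounded below. Such a one-dimensional equation has a unique solution in law, by the usual change of scale and time. Hence $Y_n\Rightarrow Y$. By (25) and the continuity of $y\mapsto W_y$, we obtain $\kappa_n\Rightarrow W_Y$ on $[s_0,\infty)$ for every $s_0>0$.

**Time zero.** Suppose that $G_0\to W_\rho$ in probability. With probability tending to $1$, $y_t\in[\rho/2,2\rho]$ for all $t\le m$. Proposition 8 then extends (25) to $0\le t\le Tn^4$, which gives convergence with $s_0=0$. Conversely, evaluation at $0$ is continuous on Skorokhod space, so convergence with $s_0=0$ forces $G_0\to W_\rho$ in probability. ∎

## References

[AHR1] S. Athreya, F. den Hollander and A. Röllin, *Graphon-valued stochastic processes from population genetics*, Ann. Appl. Probab. 31 (2021); arXiv:1908.06241.

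[AHR2] S. Athreya, F. den Hollander and A. Röllin, *Co-evolving vertex and edge dynamics in dense graphs*, arXiv:2504.06493.

[F] D. Freedman, *On tail probabilities for martingales*, Ann. Probab. 3 (1975), 100–118.

[R] B. Ráth, *Time evolution of dense multigraph limits under edge-conservative preferential attachment dynamics*, Random Structures Algorithms 41 (2012); arXiv:0912.3904.

[RS] B. Ráth and L. Szakács, *Multigraph limit of the dense configuration model and the preferential attachment graph*, Acta Math. Hungar. 136 (2012), 196–221.

[RZ] A. Röllin and Z.-S. Zhang, *Dense multigraphon-valued stochastic processes and edge-changing dynamics in the configuration model*, Ann. Appl. Probab. 33 (2023), 3207–3239. Numbering refers to arXiv:2104.13024.
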